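\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hs}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Alt}{Alt}

\title{Frobenius Non-Stability of Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frobenius stability of a group means that its approximate unitary representations can be corrected to exact ones, with errors measured in the Frobenius norm. We prove that a finitely generated amenable group which is residually finite or virtually solvable is Frobenius stable only if it is virtually cyclic. The same holds for every unnormalized Schatten $p$-norm with $1\le p<\infty$, including the trace norm. We also give a criterion valid for all finitely generated amenable groups, and an elementary amenable example showing that some hypothesis beyond amenability is necessary. The main step is that an amenable group with a spectral gap on coexact $\ell^2$ one-cochains is virtually cyclic.
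\end{abstract}

\maketitle

\section{Introduction}

For $1\le p<\infty$ write $\|A\|_p=(\Tr|A|^p)^{1/p}$ for the unnormalized Schatten norm of a matrix, and write $\|A\|_\infty$ for its operator norm. A \emph{$p$-asymptotic representation} of a countable group $\Gamma$ is a sequence of maps $\rho_n:\Gamma\to U(k_n)$ such that $\|\rho_n(xy)-\rho_n(x)\rho_n(y)\|_p\to0$ for every $x,y\in\Gamma$. The group is \emph{$p$-stable} if every such sequence admits homomorphisms $\pi_n:\Gamma\to U(k_n)$ with $\|\rho_n(x)-\pi_n(x)\|_p\to0$ for every $x$. The case $p=2$ is the \emph{Frobenius stability} of De Chiffre, Glebsky, Lubotzky, and Thom~\cite{DGLT}. Glebe~\cite{nilpotent} showed that, for $1<p\le\infty$, the $p$-stable finitely generated nilpotent groups are exactly the virtually cyclic ones. Our main result is the following.

\begin{thm}\label{main}
Let $1\le p<\infty$ and let $\Gamma$ be a finitely generated amenable group. Assume that $\Gamma$ is residually finite (or just locally embeddable into finite groups), or that $\Gamma$ is virtually solvable. Then $\Gamma$ is $p$-stable exactly when it is virtually cyclic.
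\end{thm}

This covers the polycyclic groups, the solvable Baumslag--Solitar groups, the lamplighter groups, and the Grigorchuk group. It also supplies the endpoint $p=1$ for nilpotent groups, so that Glebe's classification holds on the whole range $1\le p\le\infty$. The value $p=\infty$ cannot be included in Theorem~\ref{main}: Eilers, Shulman, and S\o rensen~\cite{ESS} proved that twelve of the seventeen wallpaper groups are stable in the operator norm.

One would like to assume amenability alone. The obstacle is the normal subgroup that no asymptotic representation detects,
$$N_p(\Gamma)=\{x\in\Gamma:\ \|\rho_n(x)-1\|_p\to0\text{ for every $p$-asymptotic representation }\rho_n\}.$$
The next theorem shows that this is the only obstacle, and that it does occur.

\begin{thm}\label{general}
\leavevmode
\begin{enumerate}
\item For $1\le p<\infty$, a finitely generated amenable group $\Gamma$ is $p$-stable if and only if $\Gamma/N_p(\Gamma)$ is virtually cyclic.
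\item There is a finitely generated elementary amenable group that is not virtually cyclic and is $p$-stable for every $1\le p<\infty$.
\end{enumerate}
\end{thm}

Theorems~\ref{main} and~\ref{general}(1) are proved at the end of Section~4, and Theorem~\ref{general}(2) at the end of Section~5.

Earlier non-stability results in these norms rest on $2$-cohomology with trivial coefficients. After~\cite{nilpotent}, Glebe~\cite{cup} showed that a non-torsion cup product of two classes in $H^1(\Gamma;\Z)$ rules out $p$-stability for $p>1$, and Dadarlat and Glebe~\cite{central} obtained further obstructions from central extensions. These arguments use winding numbers or determinants to produce asymptotic representations that stay away from genuine ones even in the operator norm. They therefore cannot reach groups that are stable in the operator norm, such as the wallpaper groups above.

Our obstruction is spectral. In~\cite{DGLT}, vanishing of $2$-cohomology with unitary coefficients is shown to imply Frobenius stability. We prove a partial converse: a residually finite $p$-stable group has a \emph{coexact gap} (Definition~\ref{gap} and Proposition~\ref{regular}). For a finitely presented group this means that $H^2(\Gamma;\ell^2\Gamma)$ is Hausdorff. We then prove the following.

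\begin{thm}\label{nogap}
A finitely generated amenable group with a coexact gap is virtually cyclic.
\end{thm}

Dubashinskiy~\cite{Dub} proved that an infinite finitely presented group with such a gap has exponential growth or is virtually cyclic, and he asked about the groups $BS(1,m)$. Hua, Lin, Wang, and Zhang~\cite{HLWZ} showed that these groups have no gap, and suggested that a gap may force non-amenability outside the virtually cyclic class. Theorem~\ref{nogap} confirms this. Its proof begins with the dichotomy for harmonic cocycles used by Shalom~\cite{Shalom} and Ozawa~\cite{Ozawa}.

Groups with $N_p(\Gamma)\ne\{e\}$ were first found in~\cite{DGLT} for $p=2$ and by Lubotzky and Oppenheim~\cite{LO} for $1<p<\infty$. Those examples are not amenable. Ours is a variation on two existing ideas. Slofstra~\cite{Slofstra} used Clifford groups to force approximate representations to have large dimension. Douglas and Mghirbi (see~\cite{DM} and the references there) showed that amenable groups, including Houghton's group $H_3$, can have superpolynomial sofic profile. We combine a dimension bound of this type with P.~Hall's wreath powers~\cite{HallWreath}.

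Section~2 collects background material. Section~3 derives the gap from stability. Section~4 proves Theorem~\ref{nogap} and deduces the classification. Section~5 constructs the example.

\section{Background Information}

\subsection{Notation}
The identity of a group is $e$. An unadorned $\|\cdot\|$ is a Hilbert space norm or an operator norm. The singular values $s_1(A)\ge s_2(A)\ge\cdots$ of a matrix satisfy $s_j(A)\le j^{-1/p}\|A\|_p$ and
\begin{equation}\label{weyl}
s_{i+j-1}(A+B)\le s_i(A)+s_j(B),\qquad s_{i+j-1}(AB)\le s_i(A)s_j(B).
\end{equation}
The letter $C$ denotes a constant that may change from line to line. From now on $1\le p<\infty$.

\subsection{Cocycles and the Coexact Gap}
Let $S\subseteq\Gamma$ be a finite generating set and let $F(S)$ be the free group on $S$. A \emph{relator} is an element of the kernel of $F(S)\to\Gamma$. Let $(\pi,V)$ be a unitary representation of $\Gamma$. Each $c\in V^S$ extends uniquely to $F(S)$ by the cocycle rule
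$$c(xy)=c(x)+\pi(x)c(y).$$
We identify the space $Z^1(\Gamma,V)$ of cocycles on $\Gamma$ with the set of $c\in V^S$ that vanish on every relator. For a finite set $R$ of relators define
$$d:V\to V^S,\quad (dv)(s)=\pi(s)v-v,\qquad D_R:V^S\to V^R,\quad (D_Rc)(r)=c(r).$$
Both operators are given by matrices over $\Z\Gamma$ that do not depend on $V$.

\begin{defn}\label{gap}
A finitely generated group $\Gamma$ has a \emph{coexact gap} if for every finite generating set $S$ there are a finite set $R$ of relators and $\kappa>0$ such that, for $V=\ell^2\Gamma$,
\begin{equation}\label{gapineq}
\|D_Rc\|\ge\kappa\dist(c,Z^1(\Gamma,V))\qquad\text{for all }c\in V^S.
\end{equation}
\end{defn}

For any $V$, inequality~\eqref{gapineq} says that $\ker D_R=Z^1(\Gamma,V)$ and that the spectrum of $D_R^*D_R$ misses $(0,\kappa^2)$. Hence it passes from $\ell^2\Gamma$ to multiples of $\ell^2\Gamma$. If $\langle S\mid R\rangle$ is a finite presentation, it says that $D_R$ has closed range. This is equivalent to $H^2(\Gamma;\ell^2\Gamma)$ being Hausdorff, and so does not depend on the presentation.

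\begin{thm}[Cheeger--Gromov~\cite{CG}]\label{cg}
If $\Gamma$ is finitely generated, infinite, and amenable, then $Z^1(\Gamma,\ell^2\Gamma)$ is the closure of $d(\ell^2\Gamma)$.
\end{thm}

The same then holds for multiples of $\ell^2\Gamma$.

We use three standard facts about the von Neumann dimension $\dim_\Lambda$ of Hilbert modules over a group $\Lambda$ \cite[Chapter~1]{Luck}. The closure of the range of an injective bounded equivariant map has the same dimension as its domain. A proper closed submodule of a module of finite dimension has smaller dimension. The dimension of the range of a bounded equivariant idempotent is its trace, the sum of its diagonal entries over a set of orbit representatives.

\subsection{Harmonic Cocycles}
Let $\mu$ be a symmetric, finitely supported probability measure whose support generates $\Gamma$. A cocycle $b$ for an orthogonal representation $(\pi,\mathcal H)$ on a real Hilbert space is \emph{$\mu$-harmonic} if $\sum_s\mu(s)b(s)=0$. By a theorem of Mok and Korevaar--Schoen, a finitely generated infinite amenable group has a nonzero $\mu$-harmonic cocycle for every such $\mu$; a proof is given in~\cite{Ozawa}. The following consequence is essentially contained in~\cite{Shalom,Ozawa}.

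\begin{lemma}\label{dichotomy}
Let $\Gamma$ be finitely generated, infinite, and amenable, and let $\varepsilon>0$. Then at least one of the following holds.
\begin{enumerate}
\item A finite-index subgroup of $\Gamma$ maps onto $\Z$.
\item There are a measure $\mu$ as above, which is the convolution square of a symmetric measure, and a $\mu$-harmonic cocycle $b:\Gamma\to\mathcal H$ with
$$\sum_s\mu(s)\|b(s)\|^2=1,\qquad\sum_s\mu(s)\langle b(s),y\rangle^2\le\varepsilon\|y\|^2\quad\text{for all }y\in\mathcal H.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\mu_0$ as above with $\mu_0(e)>0$, and a $\mu_0$-harmonic cocycle $b$ with $\sum\mu_0(s)\|b(s)\|^2=1$. Then $b$ is harmonic for each convolution power $\mu_0^{k}$. Expanding $b(xs)=b(x)+\pi(x)b(s)$ gives $\sum\mu_0^k(x)\|b(x)\|^2=k$ and
$$B_k:=\sum_x\mu_0^k(x)\,b(x)\otimes b(x)=\sum_{j=0}^{k-1}(\pi\otimes\pi)(\mu_0)^jB_1.$$

Suppose that $b$ has a nonzero projection to an invariant subspace of finite dimension $n$. This projection is harmonic, hence unbounded by the first formula. The corresponding affine action therefore has infinite image in $\Gl_{n+1}(\R)$. By the Tits alternative~\cite{Tits} the image is virtually solvable. An infinite, finitely generated, virtually solvable group has a finite-index subgroup that maps onto $\Z$, so (1) holds.

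Otherwise we may assume that $\mathcal H$ has no nonzero finite-dimensional invariant subspace. Then $\mathcal H\otimes\mathcal H$ has no nonzero invariant vector, and the mean ergodic theorem gives $\|B_k\|/k\to0$. Since $\sum\mu_0^k(x)\langle b(x),y\rangle^2=\langle B_k,y\otimes y\rangle$, the pair $(\mu_0^k,b/\sqrt k)$ satisfies (2) for large even $k$.
\end{proof}

\subsection{$p$-Stability Results}

\begin{lemma}[{\cite[Section~2.5]{nilpotent}, based on \cite[Remark~5.2]{DGLT}}]\label{vfree}
Finitely generated virtually free groups, in particular virtually cyclic groups, are $p$-stable.
\end{lemma}

\begin{lemma}\label{kernel}
Let $\Gamma$ be a countable group.
\begin{enumerate}
\item Every homomorphism $\Gamma\to\Lambda$ of countable groups maps $N_p(\Gamma)$ into $N_p(\Lambda)$.
\item If $\Gamma$ is locally embeddable into finite groups, then $N_p(\Gamma)=\{e\}$.
\item $\Gamma$ is $p$-stable if and only if $\Gamma/N_p(\Gamma)$ is.
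\item If $\Gamma$ is finitely generated and $p$-stable, then $\Gamma/N_p(\Gamma)$ is residually finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pull back asymptotic representations. For (2), compose local embeddings of larger and larger finite sets with regular representations, and note that a nontrivial permutation matrix is at distance at least $1$ from the identity.

Constant sequences show that every finite-dimensional unitary representation kills $N_p(\Gamma)$. Suppose that $\Gamma$ is $p$-stable. An asymptotic representation of the quotient can be pulled back to $\Gamma$ and corrected there, and the corrections factor through the quotient. Conversely, if $\rho_n$ is a $p$-asymptotic representation of $\Gamma$, then $\|\rho_n(x)-\rho_n(y)\|_p\to0$ whenever $x^{-1}y\in N_p(\Gamma)$. Composing $\rho_n$ with a set-theoretic section gives a $p$-asymptotic representation of the quotient, and any correction of it also corrects $\rho_n$. This proves (3).

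If $\Gamma$ is $p$-stable, an element killed by all finite-dimensional unitary representations lies in $N_p(\Gamma)$. Such representations therefore separate the points of $\Gamma/N_p(\Gamma)$. Now (4) follows from Mal'cev's theorem that finitely generated linear groups are residually finite.
\end{proof}

\section{Spectral Gaps from Stability}

The idea of this section is to deform $\pi\oplus1$ in the direction of an approximate cocycle, and then take so many copies that the deformation has size about $1$ in the $p$-norm. Nonlinear terms have rapidly decaying singular values, so they cannot correct all the copies at once.

\begin{prop}\label{finitedim}
Let $\Gamma$ be $p$-stable with finite generating set $S$. There are a finite set $R$ of relators and $\kappa>0$ such that~\eqref{gapineq} holds for every finite-dimensional unitary representation $(\pi,V)$.
\end{prop}

\begin{proof}
Put $\varepsilon=1/(4|S|)$. There are a finite set $R$ of relators and $\delta>0$ with the following property. Any homomorphism $\varphi:F(S)\to U(k)$ with $\|\varphi(r)-1\|_p\le\delta$ for all $r\in R$ is within $\varepsilon$, in the $p$-norm on $S$, of a unitary representation of $\Gamma$. Indeed, otherwise we could exhaust the relators, let $\delta\to0$, and compose the counterexamples with a section $\Gamma\to F(S)$ that fixes $S$. The result would be a $p$-asymptotic representation with no correction.

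We claim that $\kappa=\delta/2$ works. If not, there are a finite-dimensional $(\pi,V)$ and a unit vector $c\perp Z^1(\Gamma,V)$ with $\|D_Rc\|<\delta/2$. These stay fixed for the rest of the proof, and constants may depend on them. On $V\oplus\C$ define
$$\rho=\pi\oplus1,\qquad X_s=\begin{bmatrix}0&c(s)\\-c(s)^*&0\end{bmatrix},\qquad\varphi_t(s)=\exp(tX_s)\rho(s).$$
Extend $\varphi_t$ to a unitary representation of $F(S)$. For a relator $r$,
$$\varphi_t(r)=1+t\begin{bmatrix}0&c(r)\\-c(r)^*&0\end{bmatrix}+O(t^2).$$
Let $N\to\infty$ and put $t=N^{-1/p}$. For $r\in R$ and large $N$ we get
$$\|\varphi_t(r)\otimes1_N-1\|_p=2^{1/p}\|c(r)\|+O(t)<\delta.$$
Hence there is a unitary representation $\pi_N$ of $\Gamma$ within $\varepsilon$ of $\varphi_t\otimes1_N$ on $S$. Write $\pi_N(s)=(1+Y_s)(\rho(s)\otimes1_N)$. Then
\begin{equation}\label{YZ}
Y_s=tX_s\otimes1_N+Z_s,\qquad\|Z_s\|_p\le\varepsilon+O(t).
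\end{equation}
In particular, $\|Y_s\|_p$ is bounded independently of $N$.

Call a sequence of matrices $(A_N)$ \emph{negligible} if $s_j(A_N)\le Cj^{-2/p}$ for all $j$ and $N$. By~\eqref{weyl}, the product of two sequences bounded in the $p$-norm is negligible. Negligible sequences are closed under sums and under multiplication by sequences bounded in the operator norm.

Extend $s\mapsto Y_s$ to a cocycle $w\mapsto Y(w)$ on $F(S)$ for the conjugation action of $\rho\otimes1_N$. Since $1+Y_s$ is unitary, its inverse is $1-Y_s-Y_s^*Y_s$. Induction on word length now shows that
$$\pi_N(w)(\rho(w)\otimes1_N)^{-1}-1-Y(w)$$
is negligible for each $w\in F(S)$. Thus $Y(r)$ is negligible for every relator $r$.

As $V$ is finite-dimensional, $Z^1(\Gamma,V)=\ker D_{R'}$ for some finite set $R'$ of relators. Therefore $c=D_{R'}^*v$ for some $v\in V^{R'}$. Use the superscript $12$ for the upper right block, which maps $\C^N$ to $V\otimes\C^N$. The block $Y^{12}$ is a cocycle for left multiplication by $\pi\otimes1_N$. Applying $c=D_{R'}^*v$ entry by entry gives an identity of $N\times N$ matrices,
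$$A_N:=\sum_{s\in S}(c(s)^*\otimes1_N)Y_s^{12}=\sum_{r\in R'}(v(r)^*\otimes1_N)Y(r)^{12}.$$
The right side is negligible. By~\eqref{YZ} and $\|c\|=1$, the left side equals $t1_N+B_N$ with $\|B_N\|_p\le|S|\varepsilon+O(t)=\frac14+O(t)$. With $j=\lceil N/2\rceil$, inequality~\eqref{weyl} gives
$$N^{-1/p}=s_{2j-1}(t1_N)\le s_j(A_N)+s_j(B_N)\le C(N/2)^{-2/p}+(N/2)^{-1/p}\left(\tfrac14+O(t)\right).$$
Multiplying by $N^{1/p}$ and letting $N\to\infty$ yields $1\le2^{1/p}/4$, which is false.
\end{proof}

\begin{prop}\label{regular}
A finitely generated, residually finite, $p$-stable group has a coexact gap.
\end{prop}

\begin{proof}
Fix $S$, take $R$ and $\kappa$ from Proposition~\ref{finitedim}, and put $\Delta=D_R^*D_R$. For each relator $r$, the norm of $D_{\{r\}}$ is at most the length $|r|$. So in every finite-dimensional unitary representation
$$\Delta^2\ge\kappa^2\Delta,\qquad D_{\{r\}}^*D_{\{r\}}\le|r|^2\kappa^{-2}\Delta.$$
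These are inequalities between fixed matrices over $\C\Gamma$. To check one of them on a finitely supported vector in $(\ell^2\Gamma)^S$, it suffices to check it in the regular representation of a finite quotient into which a large enough ball injects. They therefore hold on $\ell^2\Gamma$. The first says that the spectrum of $\Delta$ misses $(0,\kappa^2)$. The second says that $\ker D_R=Z^1(\Gamma,\ell^2\Gamma)$.
\end{proof}

\section{Amenable Groups with a Spectral Gap}

We treat the two alternatives in Lemma~\ref{dichotomy} separately. The first uses exponential weights in the manner of Combes and Thomas~\cite{CT}.

\begin{prop}\label{indicable}
Let $\Gamma$ be a finitely generated amenable group with a coexact gap. If $\Lambda\le\Gamma$ has finite index and $\alpha:\Lambda\to\Z$ is a surjective homomorphism, then $\ker\alpha$ is finite.
\end{prop}

\begin{proof}
Fix $S$, $R$, and $\kappa$ as in Definition~\ref{gap}. We use the right regular representation, so that $(\ell^2\Gamma)^S=\ell^2(\Gamma\times S)$ and $df(x,s)=f(xs)-f(x)$. The operators $d$ and $D_R$ commute with left translations. So does the orthogonal projection $P$ onto $Z^1(\Gamma,\ell^2\Gamma)$.

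Choose representatives $g$ for the right cosets of $\Lambda$, including $e$. Extend $\alpha$ by $\alpha(\lambda g)=\alpha(\lambda)$ and $\alpha(x,s)=\alpha(x)$. Then $\alpha(\lambda x)=\alpha(\lambda)+\alpha(x)$ for $\lambda\in\Lambda$, and $|\alpha(xs)-\alpha(x)|$ is bounded. Let $E_j$ be multiplication by the indicator function of $\{\alpha=j\}$.

\medskip
\noindent{\bf Step 1:} \emph{$P$ is bounded on weighted spaces.}
Take $K>\max(\|D_R\|^2,\kappa^2)$ and put $Q=1-D_R^*D_R/K$. The gap gives $\|Q^n-P\|\le(1-\kappa^2/K)^n$. There is also an $L$ such that $E_jQ^nE_k=0$ whenever $|j-k|>Ln$. Hence, for some $\theta>0$,
$$\|E_jPE_k\|\le Ce^{-2\theta|j-k|}.$$
Let $\ell^2_\pm$ denote the spaces of functions, on $\Gamma$ or on $\Gamma\times S$, with finite norm $\|f\|_\pm=\|e^{\pm\theta\alpha}f\|$. By the Schur test, the matrix of $P$ defines bounded operators $P_\pm$ on $\ell^2_\pm(\Gamma\times S)$, which agree with $P$ on $\ell^2\cap\ell^2_\pm$. The identities $P_\pm^2=P_\pm$ and $P_\pm d=d$ hold on finitely supported functions, hence everywhere.

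\medskip
\noindent{\bf Step 2:} \emph{$d$ is bounded below on $\ell^2_\pm(\Gamma)$.}
Pick $\tau\in\Lambda$ with $\alpha(\tau)=1$, and define a bijection of $\Gamma$ by $\beta(\lambda g)=\lambda\tau g$. It raises $\alpha$ by $1$, so $\|f\circ\beta\|_\pm=e^{\mp\theta}\|f\|_\pm$. It moves each point a bounded distance in the Cayley graph, so
$$|1-e^{\mp\theta}|\,\|f\|_\pm\le\|f\circ\beta-f\|_\pm\le C\|df\|_\pm.$$

\medskip
\noindent{\bf Step 3:} \emph{The range of $P_\pm$ equals $d(\ell^2_\pm(\Gamma))$.}
Multiplication by $e^{\pm\theta\alpha}$ identifies $\ell^2_\pm$ with $\ell^2$. Under this identification $d$ and $P_\pm$ become bounded operators that commute with left translation by $\Lambda$. The idempotent corresponding to $P_\pm$ has the same diagonal entries as $P$. Its range therefore has dimension $\dim_\Lambda Z^1(\Gamma,\ell^2\Gamma)$, which is $[\Gamma:\Lambda]$ by Theorem~\ref{cg} and the injectivity of $d$. This range contains the range of $d$. By Step~2 the latter is closed and also has dimension $[\Gamma:\Lambda]$. So the two coincide.

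\medskip
\noindent{\bf Step 4:} \emph{Conclusion.}
Suppose that $\ker\alpha$ is infinite, and let $c$ be a finitely supported function on $\Gamma\times S$. By Steps~1--3 there are unique $u_\pm\in\ell^2_\pm(\Gamma)$ with $du_+=Pc=du_-$, and $\|u_\pm\|_\pm\le C\|c\|_\pm$. The difference $u_+-u_-$ is constant. It is square-summable on the infinite set $\ker\alpha$, so it is zero.

Define a linear map by $Tc=u_+=u_-$. The two weighted estimates together give
$$\|E_jTE_kc\|\le Ce^{-\theta|j-k|}\|E_kc\|.$$
By the Schur test again, $T$ is bounded for the unweighted $\ell^2$ norms. For finitely supported $f$ we have $T(df)=f$, and so $\|f\|\le C\|df\|$. This contradicts amenability.
\end{proof}

For the second alternative, fix $\varepsilon=1/100$ and let $\mu$, $\pi$, $\mathcal H$, and $b$ be as in Lemma~\ref{dichotomy}(2). Let $S$ be the support of $\mu$. We write $\E$ for the average over independent $\mu$-distributed elements $s,s'\in S$. Put
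$$\mathcal G(x)=\sum_{n\ge0}\mu^n(x),\qquad\Phi(y)=(1+\|y\|^2)^{-1}\quad(y\in\mathcal H).$$
The Hessians of $\Phi$ and $\Phi^2$ at $y$ are
\begin{align*}
\Phi''(u,u')&=-2\Phi^2\langle u,u'\rangle+8\Phi^3\langle y,u\rangle\langle y,u'\rangle,\\
(\Phi^2)''(u,u')&=-4\Phi^3\langle u,u'\rangle+24\Phi^4\langle y,u\rangle\langle y,u'\rangle.
\end{align*}
The third derivatives of both functions are $O(\Phi(y)^2)$. We also have $\|y\|^2\Phi(y)\le1$, and $\Phi(y+u)\le3\Phi(y)$ when $\|u\|\le1$. Below, $t>0$ is small, and implied constants are independent of $t$ and of $x\in\Gamma$.

\begin{lemma}\label{green}
For all sufficiently small $t$ we have $t^2\sum_x\mathcal G(x)\Phi(tb(x))^2\le2$.
\end{lemma}

\begin{proof}
Put $y=tb(x)$ and $u=\pi(x)b(s)$, so that $tb(xs)=y+tu$. Then $\E u=0$, $\E\|u\|^2=1$, and $\E\langle y,u\rangle^2\le\varepsilon\|y\|^2$. Taylor's formula gives
$$\E\,\Phi(tb(xs))-\Phi(y)\le t^2\Phi(y)^2(-1+4\varepsilon+O(t))\le-\tfrac12t^2\Phi(y)^2.$$
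Average over $x$ with respect to $\mu^n$ and sum over $n$. The left side telescopes, and its partial sums are at least $-\Phi(0)=-1$.
\end{proof}

\begin{prop}\label{mixing}
A finitely generated infinite amenable group that satisfies Lemma~\ref{dichotomy}(2) with $\varepsilon=1/100$ has no coexact gap.
\end{prop}

\begin{proof}
Suppose that $R$ and $\kappa$ witness the gap for $S$. We give $V^S$ the norm $\|c\|^2=\E\|c(s)\|^2$, which only changes $\kappa$. We will tensor $b$ with an almost invariant vector to get an approximate cocycle that is far from all cocycles.

The function
$$\psi(x)=\Phi(tb(x))^2=\int_0^\infty re^{-r}e^{-rt^2\|b(x)\|^2}\,dr$$
is positive definite by Schoenberg's theorem. Write $\psi(x)=\langle\sigma(x)\Omega,\Omega\rangle$, where $(\sigma,\mathcal K)$ is a unitary representation and $\Omega$ is a unit vector. By amenability there are unit vectors $\xi_i\in\ell^2\Gamma$ whose coefficients $\phi_i(x)=\langle\lambda(x)\xi_i,\xi_i\rangle$ in the regular representation $\lambda$ tend to $1$ pointwise. Put
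$$V=\mathcal H_\C\otimes\mathcal K\otimes\ell^2\Gamma,\qquad\rho=\pi\otimes\sigma\otimes\lambda,\qquad\zeta_i=\Omega\otimes\xi_i,\qquad c_i(s)=b(s)\otimes\zeta_i,$$
and abbreviate $(\sigma\otimes\lambda)(x)\zeta_i$ to $x\zeta_i$. Then $\|c_i\|=1$. By Fell's absorption principle $\rho$ is a multiple of $\lambda$, so~\eqref{gapineq} and Theorem~\ref{cg} apply to $V$.

We first estimate $D_Rc_i$. For a relator $r$, the cocycle rule has the form $c(r)=\sum_j\pm\rho(x_j)c(s_j)$, with signs and elements depending only on $r$. Since $b(r)=0$,
$$c_i(r)=\sum_j\pm\pi(x_j)b(s_j)\otimes(x_j\zeta_i-\zeta_i).$$
Moreover $\|x\zeta_i-\zeta_i\|^2\to2-2\psi(x)\le4t^2\|b(x)\|^2$ as $i\to\infty$. Hence
\begin{equation}\label{almostclosed}
\limsup_i\|D_Rc_i\|=O(t).
\end{equation}

Next let $P$ be the projection onto $Z^1(\Gamma,V)$, which is the closure of $dV$. Let $M=\rho(\mu)$. Then $0\le M\le1$, because $\mu$ is the square of a symmetric measure, and $d^*d=2(1-M)$. Using harmonicity, symmetry, and $\pi(s)^{-1}b(s)=-b(s^{-1})$, we find
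$$d^*c_i=\E(\rho(s)^{-1}-1)c_i(s)=-m_i,\qquad\text{where }m_i=\E\,b(s)\otimes s\zeta_i.$$
Let $d=U|d|$ be the polar decomposition and put $w=U^*c_i$. Then $\|Pc_i\|=\|w\|$, $m_i=-|d|w$, and $w\perp\ker(1-M)$. Thus $\langle M^nm_i,m_i\rangle=2\langle(M^n-M^{n+1})w,w\rangle$, and summing over $n$ gives
\begin{equation}\label{projection}
\|Pc_i\|^2=\frac12\sum_{n\ge0}\langle M^nm_i,m_i\rangle.
\end{equation}

Fix $x$ and put $y=tb(x)$, $u=\pi(x)b(s)$, and $u'=b(s')$. Since $\|b(s'^{-1}xs)\|=\|b(x)+u-u'\|$, we have
$$\langle\rho(x)m_i,m_i\rangle=\E\left[\langle u,u'\rangle\,\Phi(y+tu-tu')^2\,\phi_i(s'^{-1}xs)\right].$$
This is bounded in absolute value by $C\Phi(tb(x))^2$, uniformly in $i$. By Lemma~\ref{green} this bound is summable against $\mathcal G$. So we may apply Fubini's theorem and dominated convergence in~\eqref{projection}, and obtain
$$\lim_i\|Pc_i\|^2=\frac12\sum_x\mathcal G(x)k(x),\qquad k(x)=\E\left[\langle u,u'\rangle\,\Phi(y+tu-tu')^2\right].$$

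Expand $\Phi^2$ to second order at $y$. The vectors $u$ and $u'$ are independent with mean zero. Hence any term that omits one of them averages to zero against $\langle u,u'\rangle$, and only the mixed second-order term survives:
$$k(x)=t^2\,\E\left[4\Phi(y)^3\langle u,u'\rangle^2-24\Phi(y)^4\langle u,u'\rangle\langle y,u\rangle\langle y,u'\rangle\right]+O(t^3\Phi(y)^2).$$
By Lemma~\ref{dichotomy}(2) we have $\E\langle u,u'\rangle^2\le\varepsilon$. The Cauchy--Schwarz inequality and independence then give
$$\E\left|\langle u,u'\rangle\langle y,u\rangle\langle y,u'\rangle\right|\le\varepsilon^{3/2}\|y\|^2\le\varepsilon\|y\|^2.$$
Therefore $|k(x)|\le(28\varepsilon+O(t))\,t^2\Phi(tb(x))^2$. By Lemma~\ref{green}, for small $t$,
$$\lim_i\|Pc_i\|^2\le28\varepsilon+O(t)<\tfrac12.$$
So $\dist(c_i,Z^1(\Gamma,V))^2>1/2$ for large $i$. Together with~\eqref{gapineq} and~\eqref{almostclosed} this gives $\kappa=O(t)$, which is impossible for small $t$.
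\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogap}]
We may assume that $\Gamma$ is infinite. By Lemma~\ref{dichotomy} and Proposition~\ref{mixing}, a finite-index subgroup maps onto $\Z$. The kernel is finite by Proposition~\ref{indicable}, so $\Gamma$ is virtually cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(1)]
If $\Gamma$ is $p$-stable, then $\Gamma/N_p(\Gamma)$ is amenable, and it is $p$-stable and residually finite by Lemma~\ref{kernel}. It has a coexact gap by Proposition~\ref{regular}, and is virtually cyclic by Theorem~\ref{nogap}. The converse follows from Lemma~\ref{vfree} and Lemma~\ref{kernel}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Virtually cyclic groups are $p$-stable by Lemma~\ref{vfree}. Suppose that $\Gamma$ is not virtually cyclic. If $\Gamma$ is locally embeddable into finite groups, then $N_p(\Gamma)$ is trivial, and Theorem~\ref{general}(1) shows that $\Gamma$ is not $p$-stable.

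If $\Gamma$ is virtually solvable, choose a solvable normal subgroup $\Lambda$ of finite index, with derived series $\Lambda^{(j)}$. Let $j\ge0$ be maximal such that $\Gamma/\Lambda^{(j)}$ is virtually cyclic. Then $\Gamma/\Lambda^{(j+1)}$ is finitely generated, virtually metabelian, and not virtually cyclic. By P.~Hall's theorem that finitely generated metabelian groups are residually finite~\cite{HallRF}, this quotient is residually finite. Lemma~\ref{kernel}(1) and~(2) give $N_p(\Gamma)\subseteq\Lambda^{(j+1)}$. So $\Gamma/N_p(\Gamma)$ is not virtually cyclic, and Theorem~\ref{general}(1) applies.
\end{proof}

\section{Construction of a Stable Amenable Group}

Let $X=\{0,1,2,3\}\times\{1,2,\ldots\}$, viewed as four rays. For $i\in\{1,2,3\}$, identify the union of rays $0$ and $i$ with $\Z$ by $(0,n)\mapsto n$ and $(i,n)\mapsto1-n$. Let $a_i$ translate this line by $+1$ and fix the other two rays. It is the product of the reflections $n\mapsto1-n$ and $n\mapsto-n$ of the line.

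Let $G$ be the permutation group generated by these six reflections. It is transitive on $X$, and it contains Houghton's group $\langle a_1,a_2,a_3\rangle$. Outside a finite set, each element of $G$ permutes and translates the rays. This defines a homomorphism $G\to\Z^4\rtimes S_4$ with locally finite kernel, so $G$ is elementary amenable.

Let $W$ be the Clifford group on $X$. It is generated by a central involution $z$ and involutions $w_x$, for $x\in X$, subject to $w_xw_y=zw_yw_x$ for $x\ne y$. The subgroup $W_D$ generated by $z$ and $D$ of the $w_x$ has order $2^{D+1}$. Its irreducible representations with $z\mapsto-1$ have dimension $2^{\lfloor D/2\rfloor}$. The group $G$ acts on $W$ by permuting the $w_x$, and we put
$$H=W\rtimes G.$$
This group is elementary amenable and is generated by seven involutions.

For a $k\times k$ matrix write $\|A\|_\hs=k^{-1/2}\|A\|_2$. The next lemma is a form of Slofstra's Clifford bound~\cite[Section~3]{Slofstra}, which he derives from a theorem of Gowers and Hatami~\cite{GH}. We include a direct proof along the same lines.

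\begin{lemma}\label{clifford}
Suppose that $\gamma_1,\ldots,\gamma_D\in U(k)$ satisfy $\|\gamma_i^2-1\|_\hs\le\eta$ and $\|\gamma_i\gamma_j+\gamma_j\gamma_i\|_\hs\le\eta$ for $i\ne j$. If $D^2\eta\le1$, then $k\ge2^{\lfloor D/2\rfloor-2}$.
\end{lemma}

\begin{proof}
Define $f:W_D\to U(k)$ by $f(z^aw_{i_1}\cdots w_{i_l})=(-1)^a\gamma_{i_1}\cdots\gamma_{i_l}$ for $i_1<\cdots<i_l$. Reordering a product takes at most $D^2$ swaps and cancellations, so $\|f(x)f(y)-f(xy)\|_\hs\le1$.

Let $\E$ denote the uniform average over $W_D$, let $\lambda$ be the regular representation, and put $A=\E_x\,f(x)\otimes\lambda(x)$. Then
$$\Tr(AA^*)=k,\qquad\operatorname{Re}\Tr(A^2A^*)=\E_{x,y}\operatorname{Re}\Tr(f(x)f(y)f(xy)^*)\ge k/2.$$
Thus $\|A\|\ge1/2$. So there are an irreducible representation $\rho$ and unit vectors $v,v'$ with $|\E_x\langle(f(x)\otimes\rho(x))v,v'\rangle|\ge1/2$. Since $f(zx)=-f(x)$, we must have $\rho(z)=-1$. Choose a projection $Q$ of rank at most $k$ with $(1\otimes Q)v'=v'$. By Schur's lemma,
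$$\frac14\le\E_x\|(1\otimes Q\rho(x))v\|^2=\frac{\rank Q}{\dim\rho}\le\frac{k}{2^{\lfloor D/2\rfloor}}.\qedhere$$
\end{proof}

\begin{prop}\label{invisible}
For every $1\le p<\infty$ we have $z\in N_p(H)$.
\end{prop}

\begin{proof}
Suppose not. After passing to a subsequence, there is a $p$-asymptotic representation $\rho_n$ with $\|\rho_n(z)-1\|_p$ bounded away from zero. Since $\|\rho_n(z)^2-1\|_p\to0$, functional calculus gives self-adjoint unitaries $J_n$ with $\|J_n-\rho_n(z)\|_p\to0$. They commute asymptotically with each $\rho_n(h)$, and $J_n\ne1$ for large $n$.

Compress each $\rho_n(h)$ to the $(-1)$-eigenspace of $J_n$, of dimension $k_n\ge1$, and take the unitary factor of a polar decomposition. This gives a $p$-asymptotic representation $\psi_n:H\to U(k_n)$ with $\|\psi_n(z)+1\|_p\to0$. Put $q=\max(p,2)$. For $k\times k$ matrices we have $\|A\|_\hs\le k^{-1/q}\|A\|_p$. Hence any fixed relation of $H$ holds for $\psi_n$, with $z$ replaced by $-1$, up to an error $o(k_n^{-1/q})$ in $\|\cdot\|_\hs$. We now drop the index $n$.

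Fix an even integer $N\ge4q$. For $\{i,j,l\}=\{1,2,3\}$, the permutation
$$\tau_{ij}=(a_i^Na_j^N)^{-1}a_j^Na_i^N$$
fixes rays $0$ and $l$ pointwise, and so commutes with $a_l$. For $1\le\nu\le N$ and $m\in\Z$ put
$$U_i=\psi(a_i^N),\qquad T_{ij}=\psi(\tau_{ij}),\qquad\gamma_{m,\nu}=U_1^m\psi(w_{(0,\nu)})U_1^{-m}.$$
Write $U\cdot\gamma$ for $U\gamma U^*$. The following finitely many relations hold up to a common error $\eta=o(k^{-1/q})$ in $\|\cdot\|_\hs$:
\begin{enumerate}
\item $U_jU_i\approx U_iU_jT_{ij}$ and $T_{ij}U_l\approx U_lT_{ij}$;
\item $U_i\cdot\gamma_{0,\nu}\approx\gamma_{1,\nu}$ and $T_{ij}\cdot\gamma_{0,\nu}\approx\gamma_{0,\nu}$;
\item $\gamma_{0,\nu}^2\approx1$, and $\gamma_{0,\nu}\gamma_{0,\nu'}\approx-\gamma_{0,\nu'}\gamma_{0,\nu}$ for $\nu\ne\nu'$;
\item $U_2\cdot\gamma_{-1,\nu}\approx\gamma_{-1,\nu}$, and $\gamma_{-1,\nu}\gamma_{0,\nu'}\approx-\gamma_{0,\nu'}\gamma_{-1,\nu}$ for all $\nu,\nu'$.
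\end{enumerate}
For (4), note that $a_1^{-N}(0,\nu)$ lies on ray $1$, which $a_2$ fixes.

For $m\ge0$, let $\delta_m$ be the largest of the numbers
$$\|U_i\cdot\gamma_{m,\nu}-\gamma_{m+1,\nu}\|_\hs\quad\text{and}\quad\|T_{ij}\cdot\gamma_{m,\nu}-\gamma_{m,\nu}\|_\hs.$$
By (2) we have $\delta_0\le\eta$. Omit $\nu$ and record errors as subscripts. Relation (1) gives
$$T_{ij}\cdot\gamma_{m+1}\approx_{\delta_m}T_{ij}U_l\cdot\gamma_m\approx_{2\eta}U_lT_{ij}\cdot\gamma_m\approx_{\delta_m}U_l\cdot\gamma_m\approx_{\delta_m}\gamma_{m+1},$$
and, for $j\ne1$,
$$U_j\cdot\gamma_{m+1}=U_jU_1\cdot\gamma_m\approx_{2\eta}U_1U_jT_{1j}\cdot\gamma_m\approx_{\delta_m}U_1U_j\cdot\gamma_m\approx_{\delta_m}\gamma_{m+2}.$$
Thus $\delta_{m+1}\le3\delta_m+2\eta$, and so $\delta_m\le2\cdot3^m\eta$. It follows that
$$\|U_2^m\cdot\gamma_{0,\nu}-\gamma_{m,\nu}\|_\hs\le\delta_0+\cdots+\delta_{m-1}\le3^m\eta.$$

By (4), $\gamma_{-1,\nu}$ anticommutes with $U_2^m\cdot\gamma_{0,\nu'}$ up to $(2m+1)\eta$. It therefore anticommutes with $\gamma_{m,\nu'}$ up to $(2\cdot3^m+2m+1)\eta\le3^{m+1}\eta$. Now conjugate this relation and (3) by powers of $U_1$. For every $M\ge1$, the $MN$ unitaries $\gamma_{m,\nu}$ with $0\le m<M$ then satisfy the relations of Lemma~\ref{clifford} with error $3^M\eta$.

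Let $M$ be the least positive integer with $2^{MN/2-2}>k$. Lemma~\ref{clifford} forces $(MN)^23^M\eta>1$. By minimality $k\ge2^{(M-1)N/2-2}$, so $k^{1/q}\ge4^M/8$. Hence
$$1<8N^2M^2(3/4)^M\,k^{1/q}\eta.$$
The factor $M^2(3/4)^M$ is bounded, $N$ is fixed, and $k^{1/q}\eta\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(2)]
We first embed $H$ in a finitely generated, perfect, elementary amenable group. Let $L$ be the normal closure of $\Alt(6)$ in $H^6\rtimes\Alt(6)$. It is perfect, since it is generated by perfect subgroups. Modulo $L$, the six copies of $H$ coincide and commute. The quotient is therefore an image of the abelianization of $H$, which is finite of exponent at most $2$. So $L$ has finite index and is finitely generated. It also contains the diagonal copy of $H$, because $(h,\ldots,h)$ has the same image in the quotient as $h^6$.

We now form Hall's wreath power of $L$ \cite{HallWreath}. Let $Y$ be the set of finitely supported functions $y:\Z\to L$. For $i\in\Z$ and $h\in L$, let $h^{(i)}$ be the permutation of $Y$ that replaces $y(i)$ by $hy(i)$ if $y(j)=e$ for all $j>i$, and fixes $y$ otherwise. The permutations $h^{(i)}$ form a group $L_i\cong L$, and the shift of $Y$ conjugates $L_i$ to $L_{i+1}$. Let $\Gamma$ be the group generated by $L_0$ and the shift. It is finitely generated. It is not virtually cyclic, since it contains the infinite torsion group $W$.

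For $i<j$, the group $B=\langle L_i,\ldots,L_{j-1}\rangle$ is supported on the set of $y$ with $y(n)=e$ for all $n\ge j$. The translates of this set by distinct elements of $L_j$ are disjoint, so the corresponding conjugates of $B$ commute. Thus $\langle B,L_j\rangle$ is a quotient of the restricted wreath product $B\wr L$. By induction and a directed union, the normal subgroup $\langle L_i:i\in\Z\rangle$ is elementary amenable. The quotient of $\Gamma$ by it is cyclic, so $\Gamma$ is elementary amenable.

By Proposition~\ref{invisible} and Lemma~\ref{kernel}(1), the element $z^{(1)}$ lies in $N_p(\Gamma)$. We have just seen that $L_0$ commutes with its conjugate by $z^{(1)}$. So the image of $L_0$ in $\Gamma/N_p(\Gamma)$ is abelian, and it is trivial because $L_0$ is perfect. Hence $\Gamma/N_p(\Gamma)$ is cyclic, and $\Gamma$ is $p$-stable by Theorem~\ref{general}(1). The group $\Gamma$ does not depend on $p$.
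\end{proof}

\begin{rmk}
Proposition~\ref{regular} does not assume amenability. It shows that a finitely presented, residually finite group for which $H^2(\Gamma;\ell^2\Gamma)$ is not Hausdorff fails to be $p$-stable for every $1\le p<\infty$. This applies to the fundamental group of any closed hyperbolic $3$-manifold, whose second Novikov--Shubin invariant equals $1$; see~\cite{Luck}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CG} J.~Cheeger and M.~Gromov, \emph{$L_2$-cohomology and group cohomology}, Topology 25 (1986), 189--215.

\bibitem{CT} J.~M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{central} M.~Dadarlat and F.~Glebe, \emph{Central extensions and almost representations}, arXiv:2502.04590.

\bibitem{DGLT} M.~De Chiffre, L.~Glebsky, A.~Lubotzky, and A.~Thom, \emph{Stability, cohomology vanishing, and nonapproximable groups}, Forum Math. Sigma 8 (2020), e18.

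\bibitem{DM} S.~Douglas and N.~Mghirbi, \emph{Amenable groups with nearly exponential sofic profile, and quantum channels that need nearly linear memory}, arXiv:2610.04271.

\bibitem{Dub} M.~Dubashinskiy, \emph{Coexact 1-Laplacian spectral gap and exponential growth of a group}, preprint; see the account in~\cite{HLWZ}.

\bibitem{ESS} S.~Eilers, T.~Shulman, and A.~P.~W.~S\o rensen, \emph{$C^*$-stability of discrete groups}, Adv. Math. 373 (2020), 107324.

\bibitem{nilpotent} F.~Glebe, \emph{Frobenius non-stability of nilpotent groups}, arXiv:2209.05425.

\bibitem{cup} F.~Glebe, \emph{A cup product obstruction to Frobenius stability}, arXiv:2312.01533.

\bibitem{GH} W.~T.~Gowers and O.~Hatami, \emph{Inverse and stability theorems for approximate representations of finite groups}, arXiv:1510.04085.

\bibitem{HallRF} P.~Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) 9 (1959), 595--622.

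\bibitem{HallWreath} P.~Hall, \emph{Wreath powers and characteristically simple groups}, Proc. Cambridge Philos. Soc. 58 (1962), 170--184.

\bibitem{HLWZ} B.~Hua, Y.~Lin, T.~Wang, and H.~Zhang, \emph{Signed dual graphs and face spectral gaps of Cayley 2-complexes}, arXiv:2610.22916.

\bibitem{LO} A.~Lubotzky and I.~Oppenheim, \emph{Non $p$-norm approximated groups}, arXiv:1807.06790.

\bibitem{Luck} W.~L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem{Ozawa} N.~Ozawa, \emph{A functional analysis proof of Gromov's polynomial growth theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 51 (2018), 549--556.

\bibitem{Shalom} Y.~Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004), 119--185.

\bibitem{Slofstra} W.~Slofstra, \emph{A group with at least subexponential hyperlinear profile}, arXiv:1806.05267.

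\bibitem{Tits} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\end{thebibliography}

\end{document}
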